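\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\res}{\mathbf k}
\newcommand{\Af}{\mathbb A}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\embd}{emb\,dim}
\DeclareMathOperator{\gcl}{gcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{The geometry of minimal Gorenstein covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias, Homs and Mourrain showed that the minimal Gorenstein covers of a local Artin $\res$-algebra $A$ are parametrized by a quasi-projective variety $MGC(A)$. We prove that this variety is quasi-affine if and only if $\gcl(A)<\ell(A)$, and affine if and only if all minimal covers have the embedding dimension of $A$. It is smooth, irreducible, rational and affine when the Gorenstein colength or the embedding dimension is at most two. In embedding dimension three, every non-empty affine variety occurs, up to a product with an affine space. Examples show that the numerical bounds are optimal.
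\end{abstract}

\maketitle

\section{Introduction}

A local Artin $\res$-algebra $A$ is a quotient of many Artin Gorenstein algebras $G$. The least value of $\ell(G)-\ell(A)$ is Ananthnarayan's Gorenstein colength $\gcl(A)$ \cite{Ana08}, and the rings attaining it are the minimal Gorenstein covers of $A$. Elias, Homs and Mourrain proved in \cite[Theorem 4.2]{EHM} that the dual generators of these covers are parametrized by a quasi-projective variety $MGC(A)$. Their theorem leads to two questions.

\medskip
{\sc Question A}: What geometric properties does $MGC(A)$ have, besides being quasi-projective?

\medskip
{\sc Question B}: Which varieties arise in this way?

\medskip
In colength one, $MGC(A)$ is the Teter variety of Elias and Silva \cite{ES17}, an open subset of a projective space. In colength two, Elias and Homs \cite{EH18} showed that minimal covers preserve the embedding dimension, and \cite[Section 5]{EHM} computes $MGC(A)$ by elimination, as a difference of two projective varieties. In two variables, Homs and Winz \cite[Corollary 6.8]{HW} showed that the covers with a given lex-segment leading ideal form a quasi-affine variety.

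Let $\res$ be algebraically closed, of any characteristic, and let $A$ be non-Gorenstein. We prove the following.
\begin{enumerate}
\item $MGC(A)$ is quasi-affine if and only if $\gcl(A)<\ell(A)$. It is affine if and only if $\embd(G)=\embd(A)$ for every minimal cover $G$, and this holds whenever $\gcl(A)\le3$ or $\embd(A)\le2$ (Theorem \ref{criterion} and Proposition \ref{two}).
\item If $\gcl(A)\le2$ or $\embd(A)\le2$, then $MGC(A)$ is smooth, irreducible and rational, of explicit dimension (Theorems \ref{lowcol} and \ref{lowdim}).
\item For every non-empty affine variety $X$ there is a ring $A$ of embedding dimension three with $MGC(A)\cong X\times\Af^M$ for some $M$ (Theorem \ref{universal}). Consequently, every non-empty quasi-projective variety is the base of an affine space bundle whose total space is some $MGC(A)$.
\end{enumerate}
None of the four bounds on colength and embedding dimension in (1) and (2) can be raised. Statement (3) is a global form of what Vakil \cite{Vak06} calls Murphy's law. We work with reduced structures, and we do not classify up to isomorphism the non-affine varieties that occur.

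Section 2 attaches to a cover a symmetric map from $I^\perp$ to $A$, following Teter \cite{Tet74} and Ananthnarayan. Section 3 uses these maps to send $MGC(A)$ to an affine space. Section 4 treats low colength and embedding dimension two, and Section 5 contains the construction in three variables. The examples proving optimality are in Section 6.

\section{Inverse systems and Teter's condition}

Varieties are reduced and may be reducible. We use freely that, over a variety, a matrix of regular functions of constant rank has vector bundles as kernel and image. In particular, a pointwise solvable linear system of constant rank has regular solutions locally.

Let $R=\res[\![x_1,\dots,x_n]\!]$, with maximal ideal $\m$, act on $S=\res[y_1,\dots,y_n]$ by contraction. We identify $F\in S$ with the functional $F(g)=(g\circ F)(0)$ on $R$. Write $A=R/I$, where $n\ge\embd(A)$ and $x_i\in I$ for $i>\embd(A)$. The inverse system $\omega=I^\perp$ is the canonical module of $A$, and $\tau(A)$ is its minimal number of generators.

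A Gorenstein cover is a surjection $\pi:G\to A$ from a local Artin Gorenstein $\res$-algebra of any embedding dimension. The idealization $A\ltimes\omega$ is one, so $\gcl(A)\le\ell(A)$. A polynomial $F$ defines a cover $G=R/\ann F$ exactly when $\omega\subset\langle F\rangle$. In that case the ideal $K_F=(\omega:_RF)$ satisfies
$$K_F\circ F=\omega,\qquad K_FG=(0:_G\ker\pi),\qquad \ell(R/K_F)=\ell(G)-\ell(A).$$

Let $t=\gcl(A)>0$, and let $\mathcal C^n(A)$ be the set of $F\in S$ defining minimal covers. It lies in $\int_{\m^t}\omega=\{F\mid\m^t\circ F\subset\omega\}$. By \cite[Proposition 3.6 and Theorem 4.2]{EHM}, it is locally closed and stable under scaling and under translation by $\omega$. The variety $MGC^n(A)$ is its image in $\mathbb P(\int_{\m^t}\omega/\omega)$. Thus $\mathcal C^n(A)\to MGC^n(A)$ is locally trivial with fibre $\res^*\times\omega$. By definition, $MGC(A)=MGC^n(A)$ for $n=\tau(A)+t-1$.

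\begin{definition}
Let $W_A$ be the vector space of $A$-linear maps $\phi:\omega\to A$ satisfying Teter's condition $\phi(u)\circ v=\phi(v)\circ u$ for all $u,v\in\omega$. Set
$$\delta(A)=\min\{\ell(A/\phi(\omega))\mid\phi\in W_A\}.$$
\end{definition}

The symmetric form $(u,v)\mapsto v(\phi(u))$ identifies $W_A$ with the $\res$-dual of $\Sym^2_A\omega$. It also shows that $\ker\phi=\phi(\omega)^\perp$.

Given a cover $G=R/\ann F$, define the $G$-linear injection $\iota_F:\omega\to G$ by $\iota_F(u)\circ F=u$, and put $\phi_F=\pi\iota_F$. Then
\begin{equation}\label{iota}
F(\iota_F(u)g)=u(\pi(g)),\qquad \iota_F(u)\iota_F(v)=\iota_F(\phi_F(u)\circ v).
\end{equation}
Hence $\phi_F\in W_A$, as in \cite[Proposition 3.5]{Ana08}. Its image is $(K_F+I)/I$.

\begin{lemma}\label{socle}
Every $\phi\in W_A$ satisfies $\ell(A/(\phi(\omega)+\soc A))\ge\delta(A)$. Moreover $\delta(A)\le\gcl(A)$, and if equality holds, then $(I:\m)\subset K_F$ for every $F$ defining a minimal cover.
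\end{lemma}

\begin{proof}
Let $s\in\soc A\setminus\phi(\omega)$. Some $u\in\ker\phi$ has $u(s)\ne0$. So the element $u\mapsto\phi(u)+u(s)s$ of $W_A$ has image $\phi(\omega)+\res s$. Repeating this gives the first claim. For a minimal cover we obtain
$$\delta(A)\le\ell\big(R/(K_F+(I:\m))\big)\le\ell(R/K_F)=\gcl(A),$$
which gives the rest.
\end{proof}

The next lemma adapts the Koszul relation argument of \cite[Theorem 5.1]{Ana08}. Choosing $\phi$ of maximal rank removes the need for a hypothesis such as $I\subset K^2$.

\begin{lemma}\label{lift}
Suppose that $A$ is not Gorenstein and $\delta(A)\le2$. Then $\gcl(A)=\delta(A)$. Let $\phi\in W_A$ have image $K/I$ with $\ell(R/K)=\delta(A)$. There is a linear functional $\beta_\phi$ on $K^2$ such that
$$\beta_\phi(gg')=u(g')\quad\text{whenever }g,g'\in K\text{ and }\phi(u)=\bar g,$$
and $\{F\in\mathcal C^n(A)\mid\phi_F=\phi\}$ is the set of all linear extensions of $\beta_\phi$ to $R$.
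\end{lemma}

\begin{proof}
The pairing $(g,g')\mapsto u(g')$ is well defined because $\ker\phi=K^\perp$. It is symmetric and $R$-balanced. As $K$ has colength one or two, it is generated by a regular sequence, so $\Sym^2_RK=K^2$. This gives $\beta_\phi$.

Any extension $F$ vanishes on $KI$, so $F\in S$ and $K\circ F\subset\omega$. If $\phi(u)=\bar g$, then $g\circ F-u\in K^\perp$. Therefore $\phi(g\circ F)=\bar g$ and $K\circ F+K^\perp=\omega$. Lemma \ref{socle} gives $(I:\m)\subset K$, that is, $K^\perp\subset\m\circ\omega$. By Nakayama's lemma, $K\circ F=\omega$. Thus $F$ defines a cover of colength at most $\delta(A)$, which must be minimal, and $\phi_F=\phi$.

Conversely, let $F\in\mathcal C^n(A)$ have $\phi_F=\phi$. Comparing colengths gives $K_F=K$, so $F(gg')=(g\circ F)(g')=\beta_\phi(gg')$ for $g,g'\in K$.
\end{proof}

In particular, $\gcl(A)=\delta(A)$ whenever $\gcl(A)\le3$. We can now sharpen the bound $\embd(G)\le\tau(A)+\gcl(A)-1$ of \cite[Proposition 4.3]{EHM}.

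\begin{proposition}\label{embdim}
Let $G$ be a minimal cover of a non-Gorenstein ring $A$, and let $t=\gcl(A)$.
\begin{enumerate}
\item[(i)] $\embd(G)-\embd(A)\le t-\delta(A)$.
\item[(ii)] If $\embd(G)>\embd(A)$, then $\embd(G)<\tau(A)+t-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mathfrak b=\ker\pi$ and $\mathfrak k=(0:\mathfrak b)\cong\omega$.

(i) The left-hand side equals $t-\ell(\mathfrak b\cap\m_G^2)$. By duality, $\ell(\mathfrak b\cap\m_G^2)$ is the colength of $\mathfrak k+(0:\m_G^2)$. Since $\soc G\subset\mathfrak b$, we have $\pi(0:\m_G^2)\subset\soc A$. So this colength is at least $\delta(A)$, by Lemma \ref{socle}.

(ii) We have
\begin{equation}\label{bound}
\embd(G)+1=\ell(G/\m_G^2)\le\ell(G/\m_G\mathfrak k)=t+\tau(A).
\end{equation}
Suppose that equality holds. Then $\m_G^2=\m_G\mathfrak k$, so $\mathfrak b\m_G\subset\soc G$. Pick $b\in\mathfrak b\setminus\m_G^2$. Note that $\m_G^2\neq0$, because $A$ is not Gorenstein.

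If $b^2\ne0$, then $G=G'\oplus\res b$ for the subalgebra $G'=\res\oplus(0:b)$. It has $\soc G'=\soc G$, so it is a smaller cover.

If $b^2=0$, choose $s\in(0:\m_G^2)$ with $sb\ne0$. Then $G=G'\oplus\res b\oplus\res s$ with $G'=\res\oplus(0:(b,s))$, and $\soc G'=\res sb$. The ring $G'[z]/(z\m_{G'},z^2-sb)$ is Gorenstein of length $\ell(G)-1$, and it maps onto $A$ by $z\mapsto\pi(s)$. Both cases contradict minimality.
\end{proof}

\section{Affine varieties of minimal Gorenstein covers}

Let $A$ be non-Gorenstein of Gorenstein colength $t$. Fix a complement $E$ of $\omega$ in $\int_{\m^t}\omega$, so that $MGC^n(A)\subset\mathbb P(E)$. Since $g\mapsto g\circ F$ has constant rank on $\mathcal C^n(A)$, the data $\ann F$, $K_F$, $\iota_F$ and $\phi_F$ depend regularly on $F$. As $\phi_{\lambda F}=\lambda^{-1}\phi_F$, we obtain a morphism
$$\mu:MGC^n(A)\longrightarrow E\otimes W_A,\qquad [F]\longmapsto F\otimes\phi_F.$$

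\begin{theorem}\label{mu}
\begin{enumerate}
\item[(i)] The morphism $\mu$ is an immersion outside $\mu^{-1}(0)$. This fibre is empty if $t<\ell(A)$, and is open in $\mathbb P((I^2)^\perp/\omega)$ if $t=\ell(A)$.
\item[(ii)] If all minimal covers have embedding dimension $\embd(A)$, then $\mu$ is a closed immersion.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The tensors of rank one form a locally closed subvariety of $E\otimes W_A$ which projects to $\mathbb P(E)$. Outside $\mu^{-1}(0)$, the map $\mu$ is a section of this projection over a locally closed subvariety. Hence it is an immersion there.

Now $\phi_F=0$ means $K_F\subset I$. Since $\ell(R/K_F)=t\le\ell(A)$, this forces $K_F=I$ and $t=\ell(A)$. When $t=\ell(A)$, such polynomials $F$ are the elements of $(I^2)^\perp$ satisfying the open condition $I\circ F=\omega$.

(ii) By hypothesis $A\ltimes\omega$ is not minimal. So $t<\ell(A)$ and $\mu$ is an immersion. We show that its image is closed by the valuative criterion.

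Let $\mathcal O=\res[\![\varepsilon]\!]$, with fraction field $\mathcal K$. Let $[F]$ be a $\mathcal K$-point of $MGC^n(A)$ such that $F\otimes\phi_F$ is defined over $\mathcal O$. Scale $F$ so that it lies in $E\otimes\mathcal O$ and has non-zero reduction $F_0$. Then $\phi_F$ is defined over $\mathcal O$. We must prove that $F_0\in\mathcal C^n(A)$.

Let $G_{\mathcal K}$ be the $\mathcal K$-algebra defined by $F$. Let $\mathcal G\subset G_{\mathcal K}$ be the $\mathcal O$-submodule generated by the image of $R$ and by $\iota_F(\omega)$. It is free of rank $\ell(A)+t$. By \eqref{iota} and the integrality of $\phi_F$, it is a subring with $\pi(\mathcal G)=A\otimes\mathcal O$ and $F(\mathcal G)\subset\mathcal O$.

Thus $G_0=\mathcal G/\varepsilon\mathcal G$ carries a surjection $\pi_0$ onto $A$ and a functional $\bar F$. By the first identity in \eqref{iota}, the radical $N$ of the form $\bar F(gg')$ is contained in $\ker\pi_0$. The ring $G_0/N$ is a product of local Gorenstein algebras, and one of its factors maps onto $A$. That factor has length at least $\ell(A)+t$, so it is all of $G_0$. Hence $G_0$ is a minimal cover and $N=0$.

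By hypothesis, $\pi_0$ is an isomorphism on cotangent spaces. Therefore $R\to G_0$ is surjective, and $G_0=R/\ann F_0$.
\end{proof}

\begin{theorem}\label{criterion}
Let $A$ be a non-Gorenstein local Artin $\res$-algebra.
\begin{enumerate}
\item[(i)] $MGC(A)$ is quasi-affine if and only if $\gcl(A)<\ell(A)$.
\item[(ii)] $MGC(A)$ is affine if and only if $\embd(G)=\embd(A)$ for every minimal cover $G$. This holds if $\gcl(A)=\delta(A)$, and in particular if $\gcl(A)\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{mu} and Proposition \ref{embdim}(i), only necessity remains. Put $n_0=\embd(A)$, $\tau=\tau(A)$ and $n=\tau+t-1$.

(i) If $t=\ell(A)$, then $A\ltimes\omega$ is a minimal cover of embedding dimension $n_0+\tau$. So $n>n_0+\tau$ by Proposition \ref{embdim}(ii). Let $H_1,\dots,H_\tau$ generate $\omega$. For all $(a,b)\ne0$, the polynomial
$$F=\sum_{i=1}^\tau(ay_{n_0+i}+by_{n_0+i+1})H_i$$
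satisfies $I\circ F=\omega$. Hence $MGC(A)$ contains a projective line.

(ii) Let $G$ be a minimal cover with $r=\embd(G)>n_0$. Then $r<n$ by Proposition \ref{embdim}(ii). Choose minimal generators $z_1,\dots,z_r$ of $\m_G$ with $\pi(z_i)=\bar x_i$, so that $\pi(z_r)=0$. For $(a,b)\in\Af^2$, map $R$ to $G$ by
$$(x_1,\dots,x_n)\longmapsto(z_1,\dots,z_{r-1},az_r,bz_r,0,\dots,0).$$
Let $F_{a,b}$ be the pull-back of a fixed dual generator of $G$. It is polynomial in $(a,b)$, and it lies in $\mathcal C^n(A)$ for $(a,b)\ne0$.

If $MGC(A)$ were affine, then $\mathcal C^n(A)$ would be affine, and the morphism $\Af^2\setminus\{0\}\to\mathcal C^n(A)$ would extend to $\Af^2$. This would give $F_{0,0}\in\mathcal C^n(A)$. But $R/\ann F_{0,0}$ is a quotient of a proper subalgebra of $G$, so its length is too small.
\end{proof}

\section{$MGC(A)$ for low colength or low embedding dimension}

\subsection{Gorenstein colength at most two}

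\begin{theorem}\label{lowcol}
If $t=\gcl(A)\in\{1,2\}$ and $n\ge\embd(A)$, then $MGC^n(A)$ is a smooth, irreducible, rational affine variety of dimension
$$\ell(\Sym^2_A\omega)-\ell(A)+(n+1)t-1.$$
\end{theorem}

\begin{proof}
We have $t=\delta(A)$, so affineness follows from Proposition \ref{embdim} and Theorem \ref{mu}. Let $U\subset W_A$ be the open set of maps of maximal rank, and write $\phi(\omega)=K_\phi/I$. For $\phi\in U$, the ideal $K_\phi$ is a complete intersection of colength $t$, so $\ell(R/K_\phi^2)=(n+1)t$. By Lemma \ref{lift}, the map $F\mapsto(\phi_F,F)$ identifies $\mathcal C^n(A)$ with
$$\{(\phi,F)\mid\phi\in U,\ F|_{K_\phi^2}=\beta_\phi\}.$$
This is an affine space bundle of rank $(n+1)t$ over $U$. Smoothness, irreducibility and the dimension formula follow.

Let $Y$ be a dense open subset of the closure of $\{K_\phi\mid\phi\in U\}$ in the Grassmannian. We take it small enough that it consists of ideals $K_\phi$ and that the spaces $(KI)^\perp/\omega$ and $W_K=\{\phi\in W_A\mid\phi(\omega)\subset K/I\}$ have constant dimension for $K\in Y$. Over $Y$, the variety $MGC^n(A)$ is the open subset $K\circ F=\omega$ of the projective bundle with fibres $\mathbb P((KI)^\perp/\omega)$. So it suffices to show that $Y$ is rational.

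Take $\phi_0\in U$ with $K_0=K_{\phi_0}\in Y$, and a complement $W'$ of $W_{K_0}$ in $W_A$. For $K$ near $K_0$, the space $W_K$ meets $\phi_0+W'$ in one point, which lies in $U$ and depends regularly on $K$. This gives a birational inverse to the map $\phi\mapsto K_\phi$ on $\phi_0+W'$.
\end{proof}

\begin{remark}
The proof produces all minimal covers by solving two linear systems, one for $W_A$ and one for $F$, without elimination. As an illustration, take $I=(x_1^2,x_2^2,x_3^2,x_1x_2)$. Then $\dim W_A=\ell(A)=6$ and $t=2$, so $MGC^3(A)$ is affine of dimension $7$. This agrees with the complement of a quadric in $\mathbb P^7$ computed in \cite[Section 6.2]{EHM}.
\end{remark}

\subsection{Embedding dimension two}

We use the following result of Lipman \cite[\S3]{Lip94} and Huneke--Swanson \cite[\S3]{HS95}. Let $\bar I$ be an integrally closed $\m$-primary ideal of $\res[\![x_1,x_2]\!]$, with Hilbert--Burch matrix $M$ of size $(r+1)\times r$, and let $J$ be a minimal reduction of $\bar I$. Then the ideal of minors $I_{r-1}(M)$ equals $(J:\bar I)$, and it is integrally closed, being the adjoint of $\bar I$. In particular its colength is $e(\bar I)-\ell(R/\bar I)$, where $e$ denotes multiplicity.

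\begin{proposition}\label{two}
Let $A=\res[\![x_1,x_2]\!]/I$ be non-Gorenstein. Then $\delta(A)=\gcl(A)$. Every minimal cover has embedding dimension two, and the ideals defining them are exactly the minimal reductions of $I$.
\end{proposition}

\begin{proof}
Let $\bar I$ be the integral closure of $I$, let $\bar A=R/\bar I$, and let $M$ be as above. The module $\bar I^\perp$ is the cokernel of the transpose of $M$. So the image of a map $\bar I^\perp\to\bar A$ is generated by the entries of a vector $v\in R^r$ with $Mv\in\bar IR^{r+1}$. Cramer's rule gives $v_i\bar I\subset I_{r-1}(M)\bar I$. Hence each $v_i$ is integral over $I_{r-1}(M)$, and so belongs to it. The map therefore has rank at most $2\ell(\bar A)-e(I)$ over $\res$.

Restricting a bilinear form to a subspace of codimension $h$ lowers its rank by at most $2h$. Restricting from $\omega$ to $\bar I^\perp$, we get $\rk\phi\le2\ell(A)-e(I)$ for all $\phi\in W_A$. Thus $\delta(A)\ge e(I)-\ell(A)$.

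A minimal reduction of $I$ defines a cover of length $e(I)$, so $\delta(A)=\gcl(A)=e(I)-\ell(A)$. By Proposition \ref{embdim}, every minimal cover is of the form $R/J$. Gorenstein ideals of height two are complete intersections. By Rees's theorem, a complete intersection $J\subset I$ has colength $e(I)$ exactly when it is a reduction of $I$.
\end{proof}

For any non-Gorenstein $A$, let $\mathcal H^n(A)$ be the set of ideals $J\subset I$ defining minimal covers. It is locally closed in a Grassmannian of $I/\m^N$, for $N>\ell(A)+t$. The map $[F]\mapsto(\ann F,[F])$ gives
\begin{equation}\label{bundle}
MGC^n(A)\cong\{(J,[F])\mid J\in\mathcal H^n(A),\ [F]\in\mathbb P(J^\perp/\omega),\ F(J:\m)\ne0\}.
\end{equation}
The right-hand side is open in a $\mathbb P^{t-1}$-bundle over $\mathcal H^n(A)$.

\begin{theorem}\label{lowdim}
If $\embd(A)=2$, $t=\gcl(A)>0$ and $n\ge2$, then $MGC^n(A)$ is a smooth, irreducible, rational affine variety of dimension $(n+1)t-1$.
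\end{theorem}

\begin{proof}
Affineness follows from Proposition \ref{two} and Theorem \ref{mu}. All minimal covers are complete intersections. So $\mathcal H^n(A)$ is the image of the open set of tuples in $(I/\m^N)^n$ generating an ideal of colength at most $\ell(A)+t$. Hence it is irreducible.

Let $J=(f_1,\dots,f_n)\in\mathcal H^n(A)$, and write $I=J\oplus V$. The map $\alpha\mapsto(f_1+\alpha_1,\dots,f_n+\alpha_n)$ is an isomorphism from a neighbourhood of $0$ in $V^n\cong\Af^{nt}$ onto a neighbourhood of $J$. Its inverse sends $J'$ to the unique $\alpha\in V^n$ with $f_i+\alpha_i\in J'$ for all $i$. Now apply \eqref{bundle}.
\end{proof}

\section{$MGC(A)$ in embedding dimension three}

\begin{theorem}\label{universal}
Let $X$ be a non-empty affine variety. There is a non-Gorenstein local Artin $\res$-algebra $A$ of embedding dimension three such that, for each $n\ge3$,
$$MGC^n(A)\cong X\times\Af^M\quad\text{for some }M.$$
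\end{theorem}

We start from the minimal reductions of an ideal in two variables. The third variable is then used to impose linear conditions on their Pl\"ucker coordinates. Throughout the section, $T=\res[\![x_1,x_2]\!]$ has maximal ideal $\n$, and $R=T[\![x_3]\!]$.

\subsection{Construction of the ring}

Consider the minors $P_{ik}=a_ib_k-a_kb_i$ of
\begin{equation}\label{matrix}
\begin{pmatrix}a_0&\cdots&a_m\\ b_0&\cdots&b_m\end{pmatrix}
=\begin{pmatrix}1&a_1&\cdots&a_{m-1}&0\\0&b_1&\cdots&b_{m-1}&1\end{pmatrix}.
\end{equation}
After introducing coordinates for products and translating, we may assume that $X\subset\Af^p$ contains the origin and is defined by polynomials of degree at most two, with $p\ge1$. Impose $b_i=a_{p+i}=0$ and $b_{p+i}=a_i$ for $1\le i\le p$. These conditions are linear in the minors, since $a_i=P_{im}$ and $b_i=P_{0i}$. They give $P_{i,p+k}=a_ia_k$ for $1\le i,k\le p$.

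So $X$ is isomorphic to the zero set, in the coordinates $a_i,b_i$ with $1\le i\le2p$, of linear forms $\lambda_1,\dots,\lambda_\rho$ in the minors. These forms involve only the indices $0,\dots,2p,m$, and they do not involve $P_{0m}$. Set $m=2p+\rho+1$. Define binary forms $N_{ik}$, for $i<k$, by the following identity in indeterminates $P_{ik}$:
\begin{equation}\label{N}
\sum_{i<k}P_{ik}N_{ik}=P_{0m}y_2^\rho+\sum_{r=1}^\rho\lambda_r(P)\,y_1^ry_2^{\rho-r}+\sum_{r=1}^\rho P_{2p+r,m}\,y_1^{r-1}y_2^{\rho-r}.
\end{equation}

Put
$$L=\rho+3,\qquad j=Lm(m+1),\qquad c=2j+L,\qquad d=2c+j.$$
For $0\le i\le m$, let $f_i,g_i\in T$ be the monomials with $x_1$-exponents $j-Li$ and $L(m+1)(m-i)$ respectively. They all have degree $j+1$, except for $f_0=x_1^j$ and $g_m=x_2^j$. The degrees of the products $f_ig_k$ differ by at most $2$, whereas their $x_1$-exponents differ pairwise by at least $\rho+3$. Hence, for a monomial $\nu$ of degree at most $\rho$,
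\begin{equation}\label{sep}
f_{i'}g_{k'}\mid\nu f_ig_k\quad\Longrightarrow\quad(i',k')=(i,k).
\end{equation}

Define
$$\Psi=\sum_{i<k}(f_ig_k)(y_1,y_2)\,N_{ik},\qquad\q=\ann_T\Psi,\qquad C=T/\q.$$
By \eqref{sep}, $f_ig_k\circ\Psi$ equals $N_{ik}$ if $i<k$, and is zero otherwise. In particular $\q$ annihilates $N_{0m}=y_2^\rho$. Also $\deg\Psi<c$, so $\n^c\subset\q$. Finally, set
\begin{gather*}
\gamma_i=f_ix_1^{2c}+g_ix_2^{2c},\qquad I_1=(\gamma_0,\dots,\gamma_m)+\n^{3c}\subset T,\qquad I_0=(I_1,x_3\q,x_3^4)\subset R,\\
H_1=(y_1y_2)^{2c-1},\qquad H=H_1+y_2^\rho y_3^4,\qquad I=I_0\cap\ann H.
\end{gather*}
The ring of Theorem \ref{universal} is $A=R/I$. It has quotients $A_0=R/I_0$ and $A_1=T/I_1$.

The initial forms of $\gamma_0$ and $\gamma_m$ are $x_1^d$ and $x_2^d$, and the other generators of $I_1$ have larger order. So $e(I_1)=d^2$, and the minimal reductions $J$ of $I_1$ are the ideals generated by two elements of $I_1$ with these initial forms. For each of them, the associated graded ring of $T/J$ is $\res[x_1,x_2]/(x_1^d,x_2^d)$. It follows that $T=J\oplus B$, where $B$ is spanned by the monomials with both exponents less than $d$. It also follows that $(x_1x_2)^{d-1}$ generates $\soc(T/J)$ and that $(J:\n^c)=J+\n^{2d-1-c}$. Therefore
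\begin{equation}\label{orders}
(J:\q)\subset I_1,\qquad(I_1:\q)\subset\n^{d-c}\subset\q,\qquad(I_1:\q)^4\subset J.
\end{equation}
In particular $J\ne I_1$, so $A_1$ is not Gorenstein.

\subsection{The minimal covers of $A_0$}

The rings in the next proposition are connected sums over $C$ in the sense of \cite{AAM}. We verify their properties directly.

\begin{proposition}\label{covers}
Every minimal cover of $A_0$ has embedding dimension three. Their ideals in $R$ are exactly
$$\mathcal J=(J,\ (x_3-\theta)\q,\ x_3^4-\sigma),$$
where $J$ is a minimal reduction of $I_1$, $\theta\in(I_1:\q)$, and $\sigma\in T$ generates $(J:\q)/J\cong C$. The ideal $\mathcal J$ determines $J$, the class of $\theta$ modulo $(J:\q)$, and the class of $\sigma$ modulo $J$.
\end{proposition}

\begin{proof}
\emph{These ideals define covers.} By \eqref{orders}, $\mathcal J\subset I_0$. Put $\zeta=x_3-\theta$. Since $\theta\in\q$ and $\theta^4\in J$, we have $\mathcal J=(J,\zeta\q,\zeta^4-\sigma)$. As $\sigma\in\q$ and $\sigma\q\subset J$,
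$$R/\mathcal J=T/J\oplus C\zeta\oplus C\zeta^2\oplus C\zeta^3.$$
The annihilator of $\sigma$ modulo $J$ is $\q$, so every element killed by $\zeta$ lies in $T/J$. Hence $R/\mathcal J$ is Gorenstein, with the same socle as $T/J$. Writing $z=\bar x_3$, we also have
$$A_0=A_1\oplus Cz\oplus Cz^2\oplus Cz^3.$$
So the cover has colength $t_1=d^2-\ell(A_1)$. By Proposition \ref{two}, $t_1=\gcl(A_1)=\delta(A_1)$. The uniqueness statement follows from $\mathcal J\cap T=J$.

\emph{They are minimal.} The inverse system of $A_0$ is $\omega_0=\omega_1+\langle\eta\rangle$, where $\omega_1$ is that of $A_1$ and $\eta=\Psi y_3^3$. Let $\phi\in W_{A_0}$, and let $\phi_1\in W_{A_1}$ be the composite $\omega_1\to\omega_0\to A_0\to A_1$. Since $z$ kills $\omega_1$, we have $\phi(\omega_1)\subset\phi_1(\omega_1)\oplus Cz^3$. Since $\q$ kills $\eta$,
$$\phi(\eta)=\theta_0+uz,\qquad\theta_0\in(0:_{A_1}\q),\quad u\in A_0.$$
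Here $z\theta_0=0$, by \eqref{orders}. Thus, modulo $Cz^3$, the module $A_0\phi(\eta)$ is a quotient of $C[z]/(z^2)$. If $u$ is not a unit, this quotient is also killed by $z\soc C$. Therefore
$$\rk\phi\le\rk\phi_1+3\ell(C),$$
with strict inequality unless $u$ is a unit. It follows that $\delta(A_0)=\gcl(A_0)=t_1$.

\emph{There are no others.} By Proposition \ref{embdim}, any minimal cover has the form $G=R/\ann F$. The map $\phi_F$ has corank $t_1$, so the corresponding $u$ is a unit. Set $\zeta=\iota_F(u^{-1}\circ\eta)$. Then
$$\ann_R\zeta=(\q,x_3^4),\qquad\zeta\ker\pi=0,\qquad z-\pi(\zeta)\in(0:_{A_1}\q).$$
Let $G'=\pi^{-1}(A_1)$, so that $G=G'[\zeta]$. An element of $\soc G'$ maps into $\soc A_1\subset\q A_1$. It therefore kills $\zeta$ and lies in $\soc G$. So $G'$ is a Gorenstein cover of $A_1$ of colength $t_1$. By Proposition \ref{two}, $G'$ is the image of $T$, and $G'=T/J$ for a minimal reduction $J$ of $I_1$.

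Now $x_3-\zeta$ is the class of some $\theta\in(I_1:\q)$. As $\theta\zeta=0$ and $\theta^4=0$ in $G$, we get $x_3^4=\zeta^4=x_3^3\zeta$. This element lies in $\ker\pi\subset G'$, and its annihilator in $T$ is $\q$. Comparing lengths, it is a generator $\sigma$ of $(J:\q)/J$. Hence $\mathcal J\subset\ann F$, and the two ideals have the same colength.
\end{proof}

\subsection{The minimal covers of $A$}

\begin{proof}[Proof of Theorem \ref{universal}]
Put $\mathfrak e=(x_1^{2c},x_2^{2c})=\ann_TH_1$ and
$$I_2=I_1\cap\mathfrak e=(\gamma_0,\dots,\gamma_m)+\n^c\mathfrak e.$$
Contract $H$ by the generators of an ideal $\mathcal J$ of Proposition \ref{covers}. Since $\q\circ y_2^\rho=0$, we find that $\mathcal J\subset I$ if and only if
\begin{equation}\label{three}
J\subset I_2,\qquad\theta\in(I_2:\q),\qquad\sigma\circ H_1=y_2^\rho.
\end{equation}
We parametrize the solutions.

\emph{The ideal $J$.} Let $V=I_2\cap B$, which is contained in $\n^{d+1}$. Every minimal reduction $J$ of $I_1$ contained in $I_2$ satisfies $I_2=J\oplus V$. So these reductions are exactly the ideals
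$$J=(\gamma_0+\alpha,\ \gamma_m+\beta),$$
with $(\alpha,\beta)\in V^2$ arbitrary and uniquely determined.

Write an element of $I_2$ as
\begin{equation}\label{expr}
w=\sum_{i=0}^mw_i\gamma_i+w'x_1^{2c}+w''x_2^{2c},\qquad w_i\in T,\quad w',w''\in\n^c.
\end{equation}
Let $\nu$ be a monomial of degree at most $\rho$. By \eqref{sep} and the inequality $\rho+j+1<c$, the coefficient of $\nu$ in $w_i$ equals the coefficient in $w$ of $\nu f_ix_1^{2c}$, and also that of $\nu g_ix_2^{2c}$. Hence $w\mapsto(\bar w_i)$ is a well-defined surjection $\kappa:I_2\to\Lambda^{m+1}$, where $\Lambda=T/\n^{\rho+1}$.

No multiple of $x_1^d$ or $x_2^d$ occurs in $B$, so the first and last components of $\kappa$ vanish on $V$. Since $I_2=(\gamma_0,\gamma_m)\oplus V$, we get $\kappa(V)=0\oplus\Lambda^{m-1}\oplus0$. Thus $\kappa(\gamma_0+\alpha)$ and $\kappa(\gamma_m+\beta)$ are the rows of a matrix \eqref{matrix} over $\Lambda$. The coefficients of its entries $a_i,b_i$, for $0<i<m$, form part of a system of linear coordinates on $V^2$.

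\emph{The element $\sigma$.} Choose expressions \eqref{expr} linearly on $V$. They express the two generators of $J$ in terms of $x_1^{2c},x_2^{2c}$. Let $\Delta$ be the determinant of the resulting $2\times2$ matrix. Expanding it modulo $\n^c$ gives
$$\Delta\circ\Psi=\sum_{i<k}P_{ik}\circ N_{ik},\qquad P_{ik}=a_ib_k-a_kb_i\in\Lambda.$$
The determinant formula for nested complete intersections gives $(J:\mathfrak e)=J+(\Delta)$; see \cite[Corollary 2.3.10]{BH}. By duality, $(J:\Delta)=\mathfrak e$.

Fix $\sigma_0\in T$ with $\sigma_0\circ H_1=\Psi$. Then $(J:\Delta\sigma_0)=(\mathfrak e:\sigma_0)=\q$. So the generators of $(J:\q)/J$ are the elements $\sigma=v^{-1}\Delta\sigma_0$, with $v$ a uniquely determined unit of $C$. The last condition of \eqref{three} becomes
\begin{equation}\label{final}
\sum_{i<k}P_{ik}\circ N_{ik}=v\circ y_2^\rho.
\end{equation}

By \eqref{N}, the part of degree $\rho$ of this equation says that $v(0)=1$ and $\lambda_r(P(0))=0$ for all $r$. The latter are the equations of $X$, in the constant terms of $a_i,b_i$ for $1\le i\le2p$. The entries $a_{2p+1},\dots,a_{2p+\rho}$ occur in \eqref{final} only through the linear map
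$$\Lambda^\rho\longrightarrow\res[y_1,y_2]_{<\rho},\qquad(a_{2p+r})_r\longmapsto\sum_{r=1}^\rho a_{2p+r}\circ y_1^{r-1}y_2^{\rho-r}.$$
This map is surjective and does not depend on the other coordinates. So the parts of lower degree of \eqref{final} just express certain linear coordinates on $\Lambda^\rho$ as polynomials in the remaining coordinates. The variety of solutions $(\alpha,\beta,v)$ is therefore the product of $X$ and an affine space.

\emph{The element $\theta$.} Its class is an arbitrary element of $(I_2:\q)/(J:\q)$. These spaces form a vector bundle over the affine space $V^2$, which is trivial by the Quillen--Suslin theorem. So $\theta$ contributes one more affine factor.

\emph{Conclusion.} Since $X\ne\emptyset$, some $\mathcal J$ is contained in $I$. Every cover of $A$ is a cover of $A_0$. Hence the minimal covers of $A$ have embedding dimension three, and $\mathcal H^3(A)$ consists of the ideals $\mathcal J$ satisfying \eqref{three}. As $(x_1x_2)^{d-1}\in I\setminus\mathcal J$, the colength $t=\gcl(A)$ is positive.

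The ideal $\mathcal J$ has constant colength, so it depends regularly on the parameters. Conversely, the parameters are recovered regularly from $\mathcal J$, by solving in turn the linear conditions
$$\gamma_0+\alpha,\ \gamma_m+\beta\in\mathcal J,\qquad vx_3^4-\Delta\sigma_0\in\mathcal J,\qquad(x_3-\theta)\q\subset\mathcal J,$$
which determine them uniquely. Thus $\mathcal H^3(A)\cong X\times\Af^{M_0}$ for some $M_0$.

Let $B'$ be a complement of $\q$ in $T$. The space $B\oplus B'x_3\oplus B'x_3^2\oplus B'x_3^3$ spans each $R/\mathcal J$ and has the same dimension. Its intersection $V'$ with $I$ therefore satisfies $I=\mathcal J\oplus V'$ for all $\mathcal J\in\mathcal H^3(A)$. In $n$ variables, each of $x_4,\dots,x_n$ maps to an arbitrary element of $I/\mathcal J\cong V'$. Hence $\mathcal H^n(A)\cong\mathcal H^3(A)\times\Af^{(n-3)t}$.

Finally, restriction of functionals to $V'$ trivializes the projective bundle in \eqref{bundle}. The open condition there is non-vanishing on the fixed element $(x_1x_2)^{d-1}\in V'$. So $MGC^n(A)\cong\mathcal H^n(A)\times\Af^{t-1}$.
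\end{proof}

\begin{corollary}
For every non-empty quasi-projective variety $X$, there are a ring $A$ of embedding dimension three and a Zariski locally trivial fibration $MGC(A)\to X$ whose fibres are affine spaces.
\end{corollary}

\begin{proof}
By Jouanolou \cite[Lemme 1.5]{Jou73}, there is a torsor under a vector bundle on $X$ whose total space is affine. Apply Theorem \ref{universal} to that total space.
\end{proof}

\begin{remark}
The fibration cannot always be a product, or even a vector bundle. Suppose that $MGC^n(A)$ is a vector bundle over an elliptic curve. The morphism $\mu$ contracts the zero section, which then lies in $\mu^{-1}(0)$ by Theorem \ref{mu}. But $\mu^{-1}(0)$ is open in a projective space, so it cannot dominate an elliptic curve.
\end{remark}

\section{Examples}

Theorem \ref{universal} shows that Theorem \ref{lowdim} does not extend to embedding dimension three. We now show that the other bounds are optimal, and that every case of Theorem \ref{criterion} occurs.

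\subsection{A disconnected variety in colength three}

\begin{example}
Let $n=5$, and let $Z_1,Z_2$ be the ideals generated by the rows of
$$M=\begin{pmatrix}x_1&x_2&x_4\\x_2&x_3&x_5\end{pmatrix}.$$
Three general quadrics $q_1,q_2,q_3$ form a regular sequence modulo $I_2(M)$, and $K_i=Z_i+(q_1,q_2,q_3)$ equals $Z_i+\m^2$. The inverse system $\Omega$ of $I_2(M)+(q_1,q_2,q_3)$ has Hilbert function $(1,5,9,7,2)$. By the Hilbert--Burch resolution, it is generated by two quartics $F_1,F_2$, with relations given by the columns of $M$ and by the $q_i$.

Let $A$ have inverse system $\omega=Z_1\circ F_1=Z_2\circ F_2$. Then
$$\Omega/\omega=R/K_1\oplus R/K_2.$$
So $A$ has Hilbert function $(1,5,9,3)$ and type $3$, and each $F_i$ defines a cover of colength $3$. By \eqref{bound}, $\gcl(A)=3$, and $MGC(A)=MGC^5(A)$.

For any $F\in\mathcal C^5(A)$, equality holds in \eqref{bound}. Hence $\m^2\subset K_F$ and $\m^2\circ F=\m\circ\omega$. So $F$ has degree $4$, and the second contractions of its leading form $F^*$ lie in $\Omega$. As $\ann\Omega$ is generated by quadrics, $F^*=a_1F_1+a_2F_2$ for some scalars $a_i$. Since $K_F$ is homogeneous, $K_F\circ F^*\subset\omega$, and so $K_F=K_i$ whenever $a_i\ne0$.

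The morphism $[F]\mapsto K_F$ thus takes exactly two values. Therefore $MGC(A)$ is disconnected.
\end{example}

\subsection{Varieties that are not affine}

\begin{example}[Colength four]
Let $\omega=\langle y_1y_2,y_2y_3,y_3y_4\rangle$, so that $\ell(A)=8$. The cubic $y_1^2y_2+y_3y_4^2+y_2y_3y_5$ defines a cover with Hilbert function $(1,5,5,1)$, of colength $4$.

Suppose that $\gcl(A)\le3$. By Section 2, there is $F\in\mathcal C^4(A)$, and $\m^2\subset K_F$. Since $\m^2I=\m^4$, we get $\deg F\le3$. So there are linear forms $L_i$ with $L_i\circ F^*=y_iy_{i+1}$, where $F^*$ is the cubic part of $F$. They satisfy $L_i\circ y_ky_{k+1}=L_k\circ y_iy_{i+1}$. The pair $(1,3)$ gives $L_1\in\langle x_1,x_2\rangle_\res$ and $L_3\in\langle x_3,x_4\rangle_\res$. The other two pairs then give $L_2\circ y_1y_2=L_2\circ y_3y_4=0$. So $L_2=0$, a contradiction.

Hence $\gcl(A)=4$, and a minimal cover increases the embedding dimension. By Theorem \ref{criterion}, $MGC(A)$ is quasi-affine and not affine.
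\end{example}

\begin{example}[Embedding dimension three]
Let $\omega=\langle y_1^3y_2,y_2^3y_3,y_3^3y_1,y_1y_2y_3\rangle$. The polynomial
$$F'=y_1^5y_2+y_2^5y_3+y_3^5y_1+y_1y_2y_3y_4$$
satisfies $(x_1^2,x_2^2,x_3^2,x_4)\circ F'=\omega$. It defines a cover of embedding dimension four and colength at most $8$.

Put $s=x_1x_2x_3$ and $K=(x_1^2,x_2^2,x_3^2,s)$, an ideal of colength $7$. The annihilator of each of the four generators of $\omega$ is a monomial ideal that kills none of $x_1x_2,x_2x_3,x_3x_1$ in $A$. Hence every $A$-linear map $\omega\to A$ has image in $K/I$, and $\delta(A)\ge7$.

If $\gcl(A)=7$, then some $F\in\mathcal C^3(A)$ has $K_F=K$. The socle of $A$ is spanned by $s$ and the $x_i^3x_{i+1}$, with indices modulo $3$. The identities $s^2=x_1^2\cdot x_2^2x_3^2$ and $sx_i^3x_{i+1}=x_i^2\cdot sx_ix_{i+1}$ give $s(I:\m)\subset KI$. Hence $s\circ F\in\m\circ\omega$, and $\omega=K\circ F$ has only three generators, which is false.

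So $F'$ defines a minimal cover, and $MGC(A)$ is not affine.
\end{example}

\begin{example}[A variety that is not quasi-affine]
Let $q_1,q_2,q_3$ be the sums of $y_1y_3$, of $y_2y_4$ and of $y_1y_4+y_2y_3$ over four disjoint blocks of four variables. The ring $A$ with $\omega=\langle q_1,q_2,q_3\rangle$ has Hilbert function $(1,16,3)$ and length $20$. Each non-zero quadratic form in $\omega$ has at least $8$ independent first contractions.

Let $F$ define a cover $G$, in any number of variables. The linear parts $L_i$ of $\phi_F(q_i)$ satisfy $L_i\circ q_k=L_k\circ q_i$. In each block, the pair $(1,2)$ gives $L_1\in\langle x_1,x_3\rangle_\res$ and $L_2\in\langle x_2,x_4\rangle_\res$. The other two pairs then force all $L_i$ to vanish. So $\phi_F(\m\circ\omega)=0$.

For the form $F(gg')$ on $G$, the orthogonal of $N=\pi^{-1}(\m^2A)$ is $N'=\iota_F(\m\circ\omega)$, and $N'\subset\ker\pi\subset N$. Hence $N/N'$ is a non-degenerate space of dimension $\ell(G)-34$.

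Suppose that this dimension is at most $5$. The image in $N/N'$ of the quadratic forms in $x_1,\dots,x_{16}$ has a radical $N_0$ of dimension at most $2$. So some non-zero quadratic form $q\in\omega$ vanishes on $\pi(N_0)$. It follows that $q\in\langle F^*\rangle$, where $F^*$ is the quartic part of $F$ in the first $16$ variables. Then $R/\ann F^*$ has Hilbert function $(1,h,b,h,1)$ with $h\ge8$ and $b\le5$. This contradicts Macaulay's bound $h\le5^{\langle2\rangle}=7$.

Therefore $\ell(G)\ge40$ and $\gcl(A)=\ell(A)$. By Theorem \ref{criterion}, $MGC(A)$ is not quasi-affine.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ana08} H. Ananthnarayan, \emph{The Gorenstein colength of an Artinian local ring}, J. Algebra 320 (2008), 3438--3446.

\bibitem{AAM} H. Ananthnarayan, L. L. Avramov and W. F. Moore, \emph{Connected sums of Gorenstein local rings}, J. Reine Angew. Math. 667 (2012), 149--176.

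\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{EH18} J. Elias and R. Homs, \emph{On low Gorenstein colength}, J. Algebra 513 (2018), 368--387.

\bibitem{EHM} J. Elias, R. Homs and B. Mourrain, \emph{Computing minimal Gorenstein covers}, arXiv:1901.04165.

\bibitem{ES17} J. Elias and M. Silva Takatuji, \emph{On Teter rings}, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 125--139.

\bibitem{HW} R. Homs and A.-L. Winz, \emph{Canonical Hilbert--Burch matrices for power series}, arXiv:2004.04776.

\bibitem{HS95} C. Huneke and I. Swanson, \emph{Cores of ideals in 2-dimensional regular local rings}, Michigan Math. J. 42 (1995), 193--208.

\bibitem{Jou73} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem{Lip94} J. Lipman, \emph{Adjoints of ideals in regular local rings}, Math. Res. Lett. 1 (1994), 739--755.

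\bibitem{Tet74} W. Teter, \emph{Rings which are a factor of a Gorenstein ring by its socle}, Invent. Math. 23 (1974), 153--162.

\bibitem{Vak06} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\end{thebibliography}

\end{document}
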